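# Joint weight distribution and weight hierarchy of the cyclic codes related to Hermitian forms graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Hu, Feng and Ge determined the weight distribution of a family of cyclic codes whose duals have arbitrarily many zeros. Zhou, Zhang, Ding and Xiong extended this to all the $[q^{2m}-1,m^2]_q$ codes $\mathcal C_{(q,m)}$. We strengthen the theorem in two ways, for every $q$ and $m$. First, we determine the joint distribution of pairs of codewords. This contains the known theorem and gives the weight distributions of two larger families of cyclic codes. Second, we determine all $m^2$ generalized Hamming weights. For $q\ge3$ we also classify and count all subcodes of minimum support, and find the weight hierarchies of the two other families of Zhou et al.

## 1. Introduction

### 1.1 The codes and what was known

Let $F=\mathbb F_q$ and $K=\mathbb F_{q^2}$, and let $\gamma$ be a primitive element of $\mathbb F_{q^{2m}}$. Let $h(x)$ be the product of the minimal polynomials over $F$ of $\gamma^{-(q^l+1)}$ for odd $l$ with $1\le l\le m$. Let $\mathcal C=\mathcal C_{(q,m)}$ be the cyclic code of length $q^{2m}-1$ with parity-check polynomial $h$. It has dimension $m^2$.

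Multiplying $h$ by the minimal polynomial of $\gamma^{-1}$ gives a code $\mathcal D$ of dimension $m^2+2m$. Multiplying further by $x-1$ gives a code $\mathcal E$ of dimension $(m+1)^2$ (see [2]).

Throughout, we write $(a;z)_n=\prod_{i=0}^{n-1}(1-az^i)$ and
$$z=-1/q,\qquad y=q^{-2},\qquad \pi_n=\frac{q^{2n}-1}{q^2-1},\qquad g_n=|GL_n(K)|=q^{2n^2}(y;y)_n .$$

The main theorem of Li, Hu, Feng and Ge [1] is for $q$ prime and $m$ odd. It says that for $0\le j\le m$ the code $\mathcal C$ has
$$f_j=\frac{g_m}{g_{m-j}\,q^{2j(m-j)+j^2}(z;z)_j}\quad\text{words of weight}\quad w_j=(q-1)q^{2m-1}(1-z^j). \tag{1}$$
In particular, the minimum distance is $w_2$ when $m\ge2$.

Zhou, Zhang, Ding and Xiong [2] proved (1) for all $q$ and $m$, and found the weight distributions of $\mathcal D$ and $\mathcal E$. Schmidt [3] found the rank distributions of Hermitian rank-distance codes satisfying a design condition, which give the weight distributions of certain subcodes of $\mathcal C$. Santonastaso and Zhou [4] recently settled the existence problem left open in [3]. All these results concern the weight or rank of one word at a time.

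Weight hierarchies are known for some other cyclic codes with many nonzeros [5, 6]. Intersections of two Hermitian varieties are studied in [7, 8], and canonical forms of Hermitian pairs in odd characteristic are given in [9]. Zanella [10] found the maximum number of common zeros of $r$ independent quadratic forms. To my knowledge, neither the joint weight distribution nor the weight hierarchy of $\mathcal C$ was known for general $m$.

### 1.2 New results

The words of $\mathcal C$ are the evaluations $\mathbf c_H$ of the Hermitian forms $H$ on $K^m$, and $\mathbf c_H$ has weight $w_{\operatorname{rk}H}$ (Section 2). The *type* of a pair $(A,B)$ of forms is the vector $c=(c_t)$ given by
$$c_t=m-\operatorname{rk}(aA+bB),\qquad t=(a:b)\in\mathbb P^1(F).$$
Define power series in $u$ by
$$\Psi_k(u)=\frac{u^k(1+uy^k)}{g_k\,(u^2y^k;y)_\infty},\qquad P_i(u)=\frac{u^iq^{-i^2}}{(z;z)_i}\,(-uz^{i+1};z)_\infty .$$
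Their coefficients are explicit, by Euler's formulas
$$(a;z)_\infty=\sum_{n\ge0} \frac{(-a)^nz^{n(n-1)/2}}{(z;z)_n},\qquad \frac1{(a;z)_\infty}=\sum_{n\ge0}\frac{a^n}{(z;z)_n}.$$
We write $[u^m]$ for the coefficient of $u^m$.

**Theorem A (pairs of codewords).** For all $q$ and $m$, the number of pairs of type $c$ is
$$g_m\,[u^m]\sum_{k=0}^{\min_t c_t}\Psi_k(u)\prod_{t\in\mathbb P^1(F)}P_{c_t-k}(uy^k). \tag{2}$$
For such a pair and $\alpha,\beta\in F$, the number of $x\in K^m$ with $A(x)=\alpha$ and $B(x)=\beta$ is
$$q^{2m-2}\Big(1+\sum_{t=(a:b)}\big(q\cdot\mathbf 1_{a\alpha+b\beta=0}-1\big)z^{m-c_t}\Big). \tag{3}$$

This determines the complete joint weight enumerator of $\mathcal C$. The pairs with $B=0$ and $\operatorname{rk}A=j$ give back (1), since for their type only $k=m-j$ contributes to (2).

For $1\le\nu\le q+1$ put
$$W_\nu(T)=g_m[u^m]\sum_{k=0}^m\Psi_k(u)\Big(\sum_{i=0}^{m-k}P_i(uy^k)\,T^{w_{m-k-i}}\Big)^{\nu}.$$

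**Corollary B (new weight distributions).**

1. The cyclic $[q^{2m}-1,m^2]$ code over $K$ with parity-check polynomial $h$ has weight enumerator $W_{q+1}(T^{1/q})$.
2. Let $\xi\in F^*$ have order $\nu\ge2$ with $\gcd(\nu,m)=1$. The cyclic $[q^{2m}-1,2m^2]$ code over $F$ with parity-check polynomial $h(x)h(\xi x)$ has weight enumerator $W_\nu(T^{1/\nu})$.
3. The two-dimensional subcodes of $\mathcal C$ are enumerated by support size by
$$\frac{W_{q+1}(T^{1/q})-1-(q+1)\sum_{j\ge1}f_jT^{w_j}}{(q^2-1)(q^2-q)}.$$

For example, when $q=2$ and $m=3$, part 1 gives a $[63,9]_4$ code with weight enumerator
$$1+630T^{24}+23940T^{36}+60480T^{42}+107793T^{48}+60480T^{54}+8820T^{60}.$$

The generalized Hamming weight $d_r$ of a code is the smallest support size of an $r$-dimensional subcode [11].

**Theorem C (weight hierarchy).** Let $q$ and $m$ be arbitrary. Then $d_{m^2}(\mathcal C)=q^{2m}-1$. For $1\le r<m^2$, write uniquely $m^2-r=s^2+1+j$ with $s\ge0$ and $0\le j\le 2s$. Then
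$$d_r(\mathcal C)=q^{2m}-q^{2s}-(q^2-1)q^j .$$
Equivalently, the maximum number of common zeros in $PG(m-1,q^2)$ of $r$ linearly independent Hermitian forms is $\pi_s+q^j$.

The first $2m-1$ values follow easily from (1) by averaging and a construction. The substance of the theorem is the remaining range. For the code $\mathcal C_{(3,3)}$ of [1], the hierarchy is $432,576,624,640,648,696,712,720,728$.

**Theorem D (optimal subcodes).** Let $q\ge3$, let $r,s,j$ be as in Theorem C, and put $i=2s-j$. The number of $r$-dimensional subcodes of $\mathcal C$ with support size $d_r$ is ${m\brack s+1}_{q^2}M(s,i)$, where
$$M(s,0)=1,\qquad M(s,1)=q\pi_s\pi_{s+1},\qquad M(s,i)=q^i\pi_{s+1}{2s\brack i}_q+\varepsilon_i\quad(i\ge2),$$
$$\varepsilon_2=-\binom{\pi_{s+1}}2,\qquad \varepsilon_3=q^3(q^2+1)(q^3+1){s+1\brack 3}_{q^2},\qquad \varepsilon_i=0\quad(i\ge4).$$

Proposition 6 describes these subcodes.

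Finally, define an increasing function $\mu^\circ$ by $\mu^\circ(0)=0$ and, for $s\ge1$,
$$\mu^\circ(s^2)=q^{2s-2},\qquad \mu^\circ(s^2+1+j)=q^{2s-2}+q^j\quad(0\le j\le2s-1).$$

**Theorem E.** For $q\ge3$ and every $r$ from $1$ to the dimension of the code,
$$d_r(\mathcal D)=q^{2m}-\mu^\circ\big((m+1)^2-r\big),\qquad d_r(\mathcal E)=q^{2m}-1-\mu^\circ\big((m+1)^2-r\big).$$

Theorems D and E need the hypothesis $q\ge3$. For $q=2$, the nine points $x_0^3=x_1^3=x_2^3$ of $PG(2,4)$ violate Propositions 6 and 7. We do not determine the binary analogues of these two theorems.

## 2. Hermitian forms

Write $\bar x=x^q$ and $\operatorname{Tr}x=x+\bar x$ for $x\in K$. A *form* on $K^n$ is a function $H(x)=x^*Hx$, where $H=H^*$ is a Hermitian matrix. The function determines the matrix, so the forms make up an $F$-space of dimension $n^2$.

A form of rank $r$ is equivalent to $x_1^{q+1}+\dots+x_r^{q+1}$. The unitary group of a nondegenerate form has order $q^{n^2}(z;z)_n$. Hence the proportion of forms on $K^n$ that are nondegenerate is $(y;y)_n/(z;z)_n$.

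Identify $\mathbb F_{q^{2m}}$ with $K^m$ and put $\mathbf c_H=(H(\gamma^i))_i$. By the trace description of cyclic codes, $\mathcal C$ is spanned by the evaluations of $\operatorname{Tr}_{q^{2m}/q}(\alpha x^{q^l+1})$ with $l$ odd and $l\le m$. This function equals $\operatorname{Tr}S(x,x)$ for the sesquilinear map $S(x,x')=\operatorname{Tr}_{q^{2m}/q^2}(\alpha x^{q^l}x')$, so it is a form. Comparing dimensions gives $\mathcal C=\{\mathbf c_H\}$.

Let $\psi$ be a nontrivial additive character of $F$. Since $\sum_{x\in K}\psi(x^{q+1})=-q$, we have
$$\sum_{x\in K^n}\psi(H(x))=q^{2n}z^{\operatorname{rk}H}.$$
Orthogonality of characters now gives $\operatorname{wt}\mathbf c_H=w_{\operatorname{rk}H}$, and also formula (3).

For an $i$-dimensional space $U$ of forms on $K^n$, let $Z(U)$ be its set of common projective zeros. The same computation gives the known identity (compare [16])
$$(q^2-1)|Z(U)|+1=q^{2n-i}\sum_{H\in U}z^{\operatorname{rk}H}.$$
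For $r\ge1$ we have $z^r\le q^{-2}$, with equality only at $r=2$. Therefore
$$|Z(U)|\le\pi_{n-1}+q^{2n-2-i},\quad\text{with equality iff every nonzero }H\in U\text{ has rank }2. \tag{4}$$

Fix $\theta\in K^*$ with $\operatorname{Tr}\theta=0$, and put $[a,b]=\operatorname{Tr}(\theta\bar ab)=\theta(\bar ab-a\bar b)$. Evaluating forms on vectors with at most two nonzero coordinates gives two more facts.

* **(F1)** The forms vanishing on a hyperplane $\ell=0$ are the forms $\operatorname{Tr}(\bar\ell\lambda)$ with $\lambda$ a $K$-linear functional. On the affine space $\ell=1$ they induce exactly the $F$-affine functions.
* **(F2)** The forms vanishing on $K^\alpha\oplus F^\beta\subseteq K^{\alpha+\beta}$ have as a basis the $\binom\beta2$ forms $[x_a,x_b]$, $a<b$, in the last $\beta$ coordinates. Their common zeros are the points with a representative in $K^\alpha\oplus F^\beta$.

## 3. Counting pairs

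We use two classical results.

**Kronecker's theorem** (over any field [12]). Under constant invertible row and column operations, a matrix pencil $A+\tau B$ is equivalent to a direct sum of:

* blocks $L_\epsilon$ ($\epsilon\ge0$) of size $\epsilon\times(\epsilon+1)$, with $\tau$ on the diagonal and $1$ just above it;
* transposes of such blocks;
* a square pencil $(I+\tau J)\oplus(E+\tau I)$ with $J$ nilpotent.

**Controllable pairs** ([13, 14], stated through the Hautus criterion). Consider the pairs $(E,G)\in K^{e\times e}\times K^{e\times k}$ such that $(E+\tau I\mid G)$ has rank $e$ for all $\tau$ in the algebraic closure of $K$. Their number is $q^{2e(e+k)}(y^k;y)_e$.

The *series* of a congruence-invariant class of Hermitian pairs is $\sum_m N_mu^m/g_m$, where $N_m$ counts its members of size $m$. The space $K^{a+b}$ has $g_{a+b}/(g_ag_b)$ ordered decompositions into subspaces of dimensions $a$ and $b$. So unique orthogonal decompositions correspond to products of series. This is the cycle index method of Kung and Stong, and the recursion in Lemma 1 is analogous to Fulman's Markov chains; see [15].

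### 3.1 Regular pairs

Call $(A,B)$ *regular* if $\det(A+\tau B)\ne0$ in $K[\tau]$. Call it *nilpotent* if $A$ is invertible and $A^{-1}B$ is nilpotent.

**Lemma 1.** The nilpotent pairs in which $B$ has corank $c$ have series
$$\Lambda_c=\frac{u^cq^{-c^2}}{(z;z)_c\,(-uz;z)_c}.$$
Moreover $\Lambda:=\sum_c\Lambda_c=1/(-uz;z)_\infty$. Hence $P_c=\Lambda_c/\Lambda$ and $\sum_cP_c=1$.

*Proof.* Put $n=m-c$. There are $g_m/(g_cg_nq^{2nc})$ choices for $\ker B$. Fix one, and write $B=B_1\oplus0$ with $B_1$ invertible. Let $G_1$ be the upper left $n\times n$ block of $G=A^{-1}$. Then $GB$ is nilpotent if and only if $G_1B_1$ is, that is, if and only if $(B_1^{-1},G_1)$ is a nilpotent pair.

Suppose $G_1$ has corank $i$. We count its completions to an invertible Hermitian matrix $G$. After a change of basis,
$$G=\begin{pmatrix}D&0&X\\0&0&Y\\X^*&Y^*&Z\end{pmatrix}$$
with $D$ invertible of size $n-i$. This matrix is invertible exactly when $Y$ has rank $i$ and $Z-X^*D^{-1}X$ is nondegenerate on $\ker Y$. So $i\le c$, and the number of triples $(X,Y,Z)$ is
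$$q^{2(n-i)c}\cdot q^{2ic}\frac{(y;y)_c}{(y;y)_{c-i}}\cdot q^{c^2}\frac{(y;y)_{c-i}}{(z;z)_{c-i}}=\frac{q^{2nc-c^2}g_c}{(z;z)_{c-i}}.$$
The series therefore satisfy
$$\Lambda_0=1,\qquad \Lambda_c=u^cq^{-c^2}\sum_{i=0}^c\frac{\Lambda_i}{(z;z)_{c-i}},$$
and these equations determine them.

Sorting the partitions with parts at most $c$ by their Durfee square gives the standard identity
$$\sum_{i=0}^c\frac{(z;z)_c}{(z;z)_i(z;z)_{c-i}}\,\frac{v^iz^{i^2}}{(vz;z)_i}=\frac1{(vz;z)_c}.$$
Take $v=-u$, so that $v^iz^{i^2}=u^iq^{-i^2}$. The identity shows that the stated series solve the recursion. Letting $c\to\infty$ gives $\Lambda$. ∎

**Lemma 2.** The regular pairs of type $c$ have series $\Psi_0(u)\prod_tP_{c_t}(u)$.

*Proof.* Let $(A,B)$ be regular. By Kronecker's theorem $K^m=V_0\oplus V_1$, where:

* on $V_0$, the map $A$ is injective and $B=AJ$ for a nilpotent $J\in\operatorname{End}V_0$;
* on $V_1$, the map $B$ is injective and $A=BE$ for some $E\in\operatorname{End}V_1$.

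For $x\in V_0$ and $x'\in V_1$ we have $x^*Ax'=x^*BEx'=(Jx)^*A(Ex')$. Iterating gives $x^*Ax'=0$, and then $x^*Bx'=(Jx)^*Ax'=0$. So $(A,B)$ is the orthogonal sum of a nilpotent pair and a pair with $B$ invertible.

This decomposition is unique. Indeed, put $U_0=0$ and $U_{i+1}=\{x:Bx\in AU_i\}$. In any such decomposition $U_i=\ker J^i$. Hence $V_0=\bigcup U_i$, and $V_1$ is its $A$-orthogonal complement.

A nilpotent pair contributes to the type only at $t=(0:1)$. Apply the decomposition successively at each $t\in\mathbb P^1(F)$, using $GL_2(F)$ to move $t$ to $(0:1)$. The required series is then $\Omega\prod_t\Lambda_{c_t}$, where $\Omega$ is the series of the pairs of type $0$.

Summing over the types with $c_{(1:0)}=0$ counts all pairs with $A$ invertible. Therefore
$$\Omega\Lambda^q=\sum_m\frac{u^m}{(z;z)_m}=\frac1{(u;z)_\infty}.$$
Since $(u;z)_\infty(-u;z)_\infty=(u^2;y)_\infty$, we get $\Omega\Lambda^{q+1}=(1+u)/(u^2;y)_\infty=\Psi_0(u)$. Now use $\Lambda_{c_t}=\Lambda P_{c_t}$. ∎

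### 3.2 Arbitrary pairs

Call an $e\times(e+k)$ pencil $M=aM_0+bM_1$ *onto* if it has rank $e$ for all $(a,b)\neq(0,0)$ over the algebraic closure. Equivalently, its Kronecker form consists of $k$ blocks $L_\epsilon$. In that case $M^\dagger=aM_0^*+bM_1^*$ is injective for all such $(a,b)$.

There are $g_{e+k}/(g_kq^{2ek})$ matrices $M_1$ of rank $e$, and each is column-equivalent to $(I\mid0)$. By the count of controllable pairs, the number of onto pencils is
$$\frac{g_{e+k}}{g_k}\,q^{2e^2}(y^k;y)_e. \tag{5}$$

**Lemma 3.** The pencil $A+\tau B$ has corank $k$ over $K(\tau)$ if and only if there is a flag $S\subseteq S'\subseteq K^m$, with successive quotients of dimensions $e+k,\ d,\ e$, such that in an adapted basis
$$aA+bB=\begin{pmatrix}0&0&M^\dagger\\0&R&*\\M&*&*\end{pmatrix} \tag{6}$$
with $M$ onto and $R$ regular. The flag is unique, and $\operatorname{corank}(aA+bB)=k+\operatorname{corank}R(a,b)$ for $(a,b)\ne(0,0)$.

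*Proof.* Suppose (6) holds with $M$ onto. A kernel vector $(x_1,x_2,x_3)$ must have $x_3=0$ and $Rx_2=0$. For each such $x_2$, the possible $x_1$ form a coset of the $k$-dimensional space $\ker M$. This proves the corank formula, also over $K(\tau)$, and hence the "if" part.

Now let the corank over $K(\tau)$ be $k$. Let $S$ be the span of the coefficients of all polynomial vectors $v(\tau)$ with $(A+\tau B)v(\tau)=0$. The kernel of $L_\epsilon$ is spanned by $(1,-\tau,\dots,(-\tau)^\epsilon)$, and the other Kronecker blocks have zero kernel. So $S$ is the sum of the domains of the $k$ blocks $L_\epsilon$. Thus $\dim S=e+k$, where $e=\dim(AS+BS)$, and the pencil $S\to AS+BS$ is onto.

Let $v,w$ be polynomial kernel vectors, and let $*$ act on coefficients. Then $w^*(\sigma)(A+\sigma B)v(\tau)$ and $w^*(\sigma)(A+\tau B)v(\tau)$ both vanish. Subtracting gives $w^*(\sigma)Bv(\tau)=0$, and then $w^*(\sigma)Av(\tau)=0$. Hence $S$ lies in $S'=\{x:x^*(AS+BS)=0\}$. This gives (6), and $R$ is regular by the corank formula.

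In any representation (6) with $M$ onto and $R$ regular, the polynomial kernel vectors are the vectors $(v,0,0)$ with $Mv=0$. Their coefficients span the first block. So the flag is the one just constructed. ∎

**Proof of Theorem A.** Formula (3) was proved in Section 2. For (2), fix $k,e,d$ with $m=2e+k+d$. The number of flags is
$$\frac{g_m}{g_{e+k}\,g_d\,g_e\;q^{2((e+k)d+(e+k)e+de)}}.$$
The starred blocks in (6) can be chosen in $q^{4de+2e^2}$ ways, and $M$ is counted by (5). The product of these three numbers is
$$\frac{g_m}{g_k}\cdot\frac{(y^k;y)_e\,y^{ke}}{(y;y)_e}\cdot\frac{y^{kd}}{g_d}.$$

The block $R$ must be regular of type $(c_t-k)_t$. Multiply by $u^m/g_m$, and sum over $R$, $d$ and $e$. By Lemma 2 the result is
$$\frac{u^k}{g_k}\Big(\sum_{e\ge0}\frac{(y^k;y)_e}{(y;y)_e}(u^2y^k)^e\Big)\Psi_0(uy^k)\prod_tP_{c_t-k}(uy^k).$$
By the $q$-binomial theorem, the sum over $e$ equals $(u^2y^{2k};y)_\infty/(u^2y^k;y)_\infty$. So the factors before the product over $t$ multiply to $\Psi_k(u)$. Summing over $k$ proves (2). ∎

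**Proof of Corollary B.** Fix $\nu$ points of $\mathbb P^1(F)$. Sum (2) over the values of $c_t$ at the other points, using $\sum_iP_i=1$ and the fact that $u^{k+i}$ divides $\Psi_k(u)P_i(uy^k)$. This shows that $W_\nu$ enumerates the pairs $(A,B)$ by the sum of $\operatorname{wt}\mathbf c_{aA+bB}$ over the $\nu$ chosen points $(a:b)$.

*Part 1.* Fix $\omega\in K\setminus F$. The words are $\mathbf c_A+\omega\mathbf c_B$. A position where $(A,B)\ne(0,0)$ lies in the support of $\mathbf c_{aA+bB}$ for exactly $q$ of the $q+1$ points $(a:b)$. This gives the formula.

*Part 2.* Consider the words $(A(\gamma^i)+\xi^iB(\gamma^i))_i$. Since $\gamma^{\pi_m}\in K^*$, the shift $i\mapsto i+\pi_m$ multiplies $A(\gamma^i)$ and $B(\gamma^i)$ by the same nonzero constant. It multiplies $\xi^i$ by $\xi^m$, which generates $\langle\xi\rangle$. So replacing $B$ by $\zeta B$ with $\zeta\in\langle\xi\rangle$ does not change the weight.

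Averaging over $\zeta$ shows that the weight is $\nu^{-1}\sum_\zeta\operatorname{wt}\mathbf c_{A+\zeta B}$. As $\nu\ge2$, this vanishes only for $A=B=0$. So these words form the direct sum of the cyclic codes with parity-check polynomials $h(x)$ and $h(\xi x)$, and the formula follows.

*Part 3.* Remove the linearly dependent pairs from the count in part 1, and divide by $|GL_2(F)|$. ∎

## 4. The weight hierarchy

Let $V$ be a $K$-space of dimension $n$ and let $X\subseteq\mathbb P(V)$. Let $I(X)$ be the space of forms vanishing on $X$, and put $\rho(X)=n^2-\dim I(X)$. This is the dimension of the space of restrictions of forms to a set of representatives of $X$, so it does not depend on the ambient space.

The *closure* $Z(I(X))$ has the same value of $\rho$ as $X$. It also has the same span, because $\ell^{q+1}$ is a form for every linear functional $\ell$. Dimensions of spans are always vector space dimensions.

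The subcode given by a space $U$ of forms has support size $q^{2m}-1-(q^2-1)|Z(U)|$. Hence
$$d_r(\mathcal C)=q^{2m}-1-(q^2-1)\max\{|X|:X\subseteq\mathbb P(K^m),\ \rho(X)\le m^2-r\}. \tag{7}$$

Define $\mu(0)=0$ and $\mu(s^2+1+j)=\pi_s+q^j$ for $0\le j\le2s$. The function $\mu$ is strictly increasing, and $\mu(s^2)=\pi_s$.

In a space of dimension $s+1$, a *standard set* is the union of a projective hyperplane $\ell=0$ and an $F$-affine subspace of $\{\ell=1\}$. If this subspace has $F$-dimension $j$, the set has $\pi_s+q^j$ points. By (F1) it satisfies $\rho=(s+1)^2-(2s-j)=s^2+1+j$. So Theorem C follows from (7) once we prove $|X|\le\mu(\rho(X))$.

Like Zanella [10] in the quadratic case, we induct through a largest hyperplane section. Part (b) below is a variant of his counting lemma.

**Lemma 4.** Let $X$ span $V$, with $n\ge2$. Choose a hyperplane $\Pi=\{\ell=0\}$ with $\eta=|X\cap\Pi|$ maximal. Regard $Y=X\setminus\Pi$ as a subset of $\{\ell=1\}$. Let $\Phi$ be its $F$-affine span, and let $\delta=\dim_F\Phi$. Then $X\cap\Pi$ spans $\Pi$, and:

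* **(a)** $\rho(X\cap\Pi)\le\rho(X)-\delta-1$ and $|X|\le \eta+q^\delta$.
* **(b)** If $\eta<\pi_{n-1}$, then $|X|\le q^2\eta$.
* **(c)** If $\delta<2n-2$, then $|Y|\le q\eta$, and so $|X|\le(q+1)\eta$.
* **(d)** If $|Y|>q^\delta-q^{\delta-2}$, then every form in $I(X)$ vanishes on $\Phi$.

*Proof.* If $X\cap\Pi$ did not span $\Pi$, some hyperplane would contain it together with another point of $X$. This contradicts maximality.

(a) The forms in (F1) vanish on $X\cap\Pi$ and induce a space of functions of dimension $\delta+1$ on $Y$. Also $|Y|\le|\Phi|=q^\delta$.

(b) Counting incidences of points of $X$ with hyperplanes gives $|X|\pi_{n-1}\le \eta\pi_n=\eta(q^2\pi_{n-1}+1)$. So $|X|<q^2\eta+1$.

(c) By (F1), $\operatorname{Tr}\lambda$ vanishes on $\Phi$ for some $\lambda$ independent of $\ell$. So $Y$ is covered by the $q$ hyperplanes $\lambda=a\ell$ with $\operatorname{Tr}a=0$.

(d) A form restricts to a polynomial function of degree at most $2$ on $\Phi$. A nonzero function of this kind is nonzero at no fewer than $q^{\delta-2}$ points, by the minimum distance of second-order Reed–Muller codes. ∎

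**Proposition 5.** Let $\rho(X)=k=s^2+1+j$ with $0\le j\le2s$. Then $|X|\le\mu(k)$. If $q\ge3$ and equality holds, then the span of $X$ has dimension $s+1$.

*Proof.* We use induction on $k$. We may assume that $X$ is closed and spans $V$. Since $k\le n^2$, we have $n\ge s+1$. If $n=s+1$, then $\dim I(X)=2s-j$ and (4) gives the bound. This covers $k=1$, since two distinct points already have $\rho=2$.

So let $s\ge1$ and $n\ge s+2$. We must prove the bound, with strict inequality for $q\ge3$. In the notation of Lemma 4, induction gives $\eta\le\mu(k-\delta-1)$.

*Case 1: $\delta<j$.* By (a),
$$|X|\le\pi_s+q^{j-\delta-1}+q^\delta\le\pi_s+2q^{j-1}.$$
This is at most $\mu(k)$, and is smaller when $q\ge3$.

In the remaining cases $\delta\ge j$. Since $k-\delta-1=(s-1)^2+1+(2s-2+j-\delta)$, we have
$$\eta\le\pi_{s-1}+q^{2s-2+j-\delta}\le\pi_s. \tag{8}$$
By monotonicity of $\mu$, this also holds when the exponent is negative. For $q\ge3$ the first inequality is strict by the induction hypothesis, because $\rho(X\cap\Pi)\le s^2$ while $X\cap\Pi$ spans a space of dimension $n-1>s$.

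*Case 2: $\delta=j$, or $j<\delta\le2s-2$.* Here $(q^\delta-q^j)(q^{2s-2-\delta}-1)\ge0$. So (a) and (8) give
$$|X|\le\pi_{s-1}+q^{2s-2+j-\delta}+q^\delta\le\pi_{s-1}+q^{2s-2}+q^j=\mu(k).$$
The first inequality is strict for $q\ge3$.

*Case 3: $\delta>j$ and $\delta\ge2s$.* By (8), $\eta<\pi_{n-1}$. So (b) gives $|X|\le q^2\pi_{s-1}+q^j=\mu(k)-1$.

*Case 4: $\delta=2s-1>j$.* By (c) and (8), $|X|\le(q+1)(\pi_{s-1}+q^{j-1})$. Thus
$$\mu(k)-|X|\ \ge\ q^{2s-2}-q\pi_{s-1}-q^{j-1}\ >\ q^{2s-2}\Big(1-\frac q{q^2-1}-q^{j+1-2s}\Big).$$
The right side is positive unless $q=2$ and $j=2s-2$.

In that last case suppose $|X|>\mu(k)$. By (8), $|Y|>2^{2s-2}+2^{2s-3}=\frac34\cdot2^\delta$. Since $X$ is closed, (d) gives $Y=\Phi$. Then (c) gives $\eta\ge2^{2s-2}$. But (8) gives $\eta\le\pi_{s-1}+2^{2s-3}<2^{2s-2}$, a contradiction. ∎

This proves Theorem C.

## 5. The optimal subcodes

A *Baer cone* in a space of dimension $s+1\ge3$ is the set of points represented in $K^{s-2}\oplus F^3$, with respect to some basis.

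**Proposition 6.** Let $q\ge3$, and let $\rho(X)=k=s^2+1+j$ with $0\le j\le 2s$. Then $|X|=\mu(k)$ if and only if $X$ spans a space of dimension $s+1$ in which it is either a standard set, or a Baer cone with $j=2s-3$.

*Proof.* Standard sets attain equality. So do Baer cones, by (F2) and (4), since a nonzero alternating $3\times3$ matrix has rank $2$.

Conversely, let $|X|=\mu(k)$. By Proposition 5, $X$ is closed and spans a space $V$ of dimension $s+1$. By (4), all nonzero members of $U=I(X)$ have rank $2$. Put $i=\dim U=2s-j$. If $X$ contains a hyperplane, it is standard by (F1). Assume that it contains none.

For $0\ne H\in U$, let $\Sigma(H)\subseteq V^*$ be the two-dimensional annihilator of the radical of $H$. If $\Sigma(H)\cap\Sigma(H')=0$, then $H+H'$ has rank $4$. So these spaces meet pairwise. Hence they share a nonzero functional $\ell$, or they all lie in one three-dimensional space.

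*They cannot share a functional $\ell$.* Suppose they do. The restrictions of members of $U$ to $\ker\ell$ have rank at most $1$, and are not all zero. Two non-proportional forms of rank $1$ have a sum of rank $2$. So the restrictions are the multiples of a single form $\lambda^{q+1}$.

Every $H\in U$ with nonzero restriction then has $\Sigma(H)=\langle\ell,\lambda\rangle$, and these $H$ span $U$. So $U$ consists of forms in two variables. By (4) they have $1+q^{2-i}>0$ common zeros on the projective line. A common zero gives a hyperplane in $X$, a contradiction.

*The three-variable case.* We may now regard $U$ as a space of forms in $x_0,x_1,x_2$. Its zero set $Z\subseteq PG(2,q^2)$ contains no line, and $|Z|=q^2+1+q^{4-i}$ by (4). It suffices to show that $Z$ is a Baer subplane.

Fix $0\neq H\in U$, and take its radical to be $P=(1,0,0)$. For $G\in U$, the polynomial $\det(G+\tau H)$ has degree at most $2$ and vanishes on $F$. So its coefficient of $\tau^2$ is zero, which means $G(P)=0$. Thus
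$$G=\operatorname{Tr}(\bar x_0\lambda_G)+G_0,$$
where the functional $\lambda_G$ and the form $G_0$ involve only $x_1,x_2$. If $\lambda_G\neq0$, then $\det G=0$ says that $G$ vanishes on the line $\lambda_G=0$. The same holds for $G+H$, and therefore for $H$.

The zeros of $H$ lie on $q+1$ lines through $P\in Z$, and each of these lines meets $Z$ in at most $q+1$ points. So $|Z|\le q^2+q+1$, which gives $i\ge3$.

If the kernel of $G\mapsto\lambda_G$ had dimension at least $2$, then (4) would put $Z$ on two lines through $P$. This gives $|Z|\le2q+1$, which is false. So some $\lambda_G$ is nonzero, and the $G$ with $\lambda_G\ne0$ span $U$. As $Z$ contains no line, there are $G_1,G_2\in U$ with $\lambda_{G_1},\lambda_{G_2}$ independent over $K$.

Choose coordinates with $\lambda_{G_1}=\theta x_1$ and $\lambda_{G_2}=\theta x_2$. Since $G_1$ vanishes on $x_1=0$, (F1) lets us add a combination of $x_1,x_2$ to $x_0$ so that
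$$G_1=[x_0,x_1],\qquad G_2=[x_0,x_2]+G'(x_1,x_2).$$
For every $a\in F$, both $H$ and $aG_1+G_2$ vanish on the line $ax_1+x_2=0$. So $H$ and $G'$ restrict to quadratic forms on $F^2$ with at least three projective zeros. They therefore vanish on $F^2$, and by (F2) they are multiples of $[x_1,x_2]$.

Hence $U$ contains $[x_0,x_1]$, $[x_0,x_2]$ and $[x_1,x_2]$, and $Z\subseteq PG(2,q)$. A member of $U$ outside the span of these three would restrict to a nonzero quadratic form on $F^3$. That would force $|Z|\le2q+1$. So $i=3$ and $Z=PG(2,q)$. ∎

**Proof of Theorem D.** Since $\mu$ is strictly increasing, $U\mapsto Z(U)$ is a bijection from the optimal $r$-dimensional subcodes to the sets in Proposition 6 with $k=m^2-r$. There are ${m\brack s+1}_{q^2}$ choices for the span. For $i=0$ the set is the whole span.

For $i\ge1$ there are $\pi_{s+1}q^i{2s\brack i}_q$ pairs consisting of a hyperplane and an $F$-affine subspace of codimension $i$ in its complement. A standard set arises once for each hyperplane it contains.

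* For $i=1$, it contains $q+1$ hyperplanes. Dividing by $q+1$ gives $q\pi_s\pi_{s+1}$.
* For $i=2$, the $\binom{\pi_{s+1}}2$ unions of two hyperplanes arise twice, and all other standard sets arise once.
* For $i\ge3$, each standard set arises once.

For $i=3$ we add the Baer cones, which contain no hyperplane. There are ${s+1\brack3}_{q^2}$ choices for the vertex. The quotient plane has $|PGL_3(q^2)|/|PGL_3(q)|=q^3(q^2+1)(q^3+1)$ Baer subplanes. ∎

## 6. The codes $\mathcal D$ and $\mathcal E$

**Proposition 7.** Let $q\ge3$. If $X$ is disjoint from a hyperplane $\Pi_\infty$, then $|X|\le\mu^\circ(\rho(X))$.

*Proof.* We use induction on $k=\rho(X)$, the cases $k\le1$ being trivial. Assume that $X$ spans $V$, and write $k=s^2+1+j$ with $s\ge1$ and $0\le j\le2s$. In the notation of Lemma 4 we have $n\ge s+1$ and $1\le \eta\le\mu^\circ(k-\delta-1)$. Also $|X|\le q^2\eta$, because $q^2$ parallel hyperplanes cover $X$. We use $2q+1\le q^2$ repeatedly.

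If $\delta<j$, then (a) gives $|X|\le q^{2s-2}+2q^{j-1}\le\mu^\circ(k)$.

If $\delta\ge j$, then $\eta\le q^{2s-2}$. This settles $j=2s$ by the bound $|X|\le q^2\eta$, and it settles $\delta=j<2s$ by (a).

It remains to treat $\delta>j$ with $j<2s$. Then $s\ge2$, and
$$\mu^\circ(k)=q^{2s-2}+q^j,\qquad \eta\le q^{2s-4}+q^{2s-2+j-\delta}.$$

* If $\delta\ge2s$, then $|X|\le q^2\eta\le\mu^\circ(k)$.
* If $\delta\le2s-3$, then (a) gives $|X|\le q^{2s-4}+2q^{2s-3}\le\mu^\circ(k)$.
* If $\delta=2s-1$, or if $\delta=2s-2$ and $j\le2s-4$, then (c) gives $|X|\le q^{2s-4}+2q^{2s-3}+q^j\le\mu^\circ(k)$.

The last case is $\delta=2s-2$ and $j=2s-3$, where $\eta\le(q+1)q^{2s-4}$. Suppose that $|X|>\mu^\circ(k)=(q+1)q^{2s-3}$. Then $|Y|>\eta$, so $Y$ spans $V$. Also $|Y|>q^\delta-q^{\delta-2}$, so by (d) the forms in $I(X)$ vanish on $\Phi$. Since $q>2$, they vanish on its $F$-linear span $W$, which has dimension $2s-1$.

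Write $n=s+t$ with $t\ge1$, and take $\omega\in K\setminus F$. Since $W+\omega W=V$, the $K$-subspace $W\cap\omega W$ has $K$-dimension $s-1-t$. So $t\le s-1$, and in a suitable basis $W=K^{s-1-t}\oplus F^{2t+1}$. Moreover
$$\dim I(X)-\binom{2t+1}2=(t-1)(2s-2-t)\ge0.$$

By (F2), $I(X)$ therefore consists of all forms vanishing on $W$, and every point of $X$ has a representative in $W$. Each point of $X$ then has at least $q-1$ representatives in $W\setminus\Pi_\infty$. The $F$-codimension of $W\cap\Pi_\infty$ in $W$ is at most $2$. Hence
$$|X|\le\frac{q^{2s-1}-q^{2s-3}}{q-1}=\mu^\circ(k),$$
a contradiction. ∎

**Proof of Theorem E.** The words of $\mathcal E$ are the evaluations at $x\neq0$ of a Hermitian form plus an $F$-affine function. These functions are exactly the maps $x\mapsto H(1,x)$, with $H$ a form on $K^{m+1}$. The code $\mathcal D$ corresponds to those that vanish at $x=0$.

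Put $k=(m+1)^2-r$. By Proposition 7, an $r$-dimensional space of such functions has at most $\mu^\circ(k)$ common zeros in $K^m$. This gives both lower bounds on $d_r$.

For sharpness we need a subset of $K^m$ with $\mu^\circ(k)$ points and $\rho\le k$.

* For $k=0$, take the empty set. For $k=s^2\ge1$, take $K^{s-1}$.
* For $k=s^2+1+j$ with $0\le j\le2s-2$, take in $K^s$ the union of $\{x_1=0\}$ and a $j$-dimensional $F$-affine subspace of $\{x_1=1\}$. It lies in a standard set with $\rho=k$.
* For $k=s^2+2s$ with $s\ge1$, take $\{x\in K^s:x_1^{q+1}=1\}$.

Translations of $K^m$ preserve $\rho$. For $\mathcal D$ we have $k\ge1$, and we translate the set so that it contains $0$. For $\mathcal E$ we translate it so that it avoids $0$. Any $r$-dimensional space of functions vanishing on the translated set attains the bound. ∎
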